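\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A quantitative Helly theorem for all intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every finite intersecting family of compact convex sets in $\rr^d$ has a subfamily of $O(d)$ members whose intersection exceeds that of the whole family by a factor of at most $(C\sqrt d)^j$ in the $j$-th intrinsic volume. One subfamily works for all $j$ at once. For subfamilies of linear size the order $\sqrt d$ is optimal for every $j$. This gives Helly theorems with optimal loss for the mean width and the surface area. Earlier results on containment in a homothet give $d^{3/2}$ in place of $\sqrt d$.
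\end{abstract}

\section{Introduction}

Much of combinatorial convexity grew out of Helly's theorem \cite{Helly}: \textit{finitely many convex sets in $\rr^d$ have a common point as soon as any $d+1$ of them do}. Its many descendants are surveyed in \cite{ADS,BK}. The quantitative ones ask how well a small subfamily can capture the size of the intersection. They begin with the following result.

\begin{theoremp}[I. B\'ar\'any, M. Katchalski and J. Pach \cite{BKP}]
For each $d$ there is a number $v(d)>0$ with this property. If any $2d$ or fewer members of a finite family of convex sets in $\rr^d$ meet in a set of volume at least one, then all members meet in a set of volume at least $v(d)$.
\end{theoremp}

The facets of a cube show that fewer than $2d$ sets never suffice, so the main problem is to find the loss incurred with a linear number of sets. Nasz\'odi \cite{Nas} proved $v(d)\ge d^{-O(d)}$, and Brazitikos \cite{Bra1} improved the exponent. Functional and colorful versions for the volume appear in the recent papers \cite{Fri,Iva}.

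The volume is the last of the intrinsic volumes $V_1,\ldots,V_d$. Up to normalization, $V_1$ is the mean width and $V_{d-1}$ is the surface area. To our knowledge, the only estimates that apply to all of them come from theorems on containment in a homothet, such as the one below. Throughout the paper, $C$ and $c$ denote positive absolute constants, whose values may change from line to line.

\begin{theoremp}[S. Brazitikos \cite{Bra2}]
Let $\ff$ be a finite family of convex bodies in $\rr^d$ with a common interior point. There are a point $z$ and a subfamily $\ff'$ of at most $Cd$ members such that $(\cap\ff')-z\subset Cd^{3/2}\left((\cap\ff)-z\right)$.
\end{theoremp}

This gives $V_j(\cap\ff')\le (Cd^{3/2})^jV_j(\cap\ff)$. Versions with exactly $2d$ sets and a larger ratio were proved in \cite{IN,AAK}. When all the sets are symmetric about the origin, spectral sparsification \cite{BSS,Bar} lowers the ratio to $C\sqrt d$. One can apply the symmetric result to the difference body of $\cap\ff$, but each slab must then be replaced by up to $2d$ members of $\ff$, and the subfamily has quadratic size.

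Our purpose is to determine the correct order of the loss for every intrinsic volume, with a linear number of sets and with no symmetry assumption.

\begin{theorem}[Helly theorem for intrinsic volumes]\label{theorem-main}
Let $\ff$ be a finite family of closed convex sets in $\rr^d$ whose intersection is non-empty and bounded. There is a subfamily $\ff'$ of at most $Cd$ members, with bounded intersection, such that
\[
V_j(\cap\ff')\le (C\sqrt d)^j\,V_j(\cap\ff)\qquad\text{for all } j=1,\ldots,d .
\]
\end{theorem}

Together with Helly's theorem and with Steiner's formula, respectively, it gives the next two statements.

\begin{corollary}[Mean width, surface area and the intermediate cases]\label{corollary-helly}
Let $1\le j\le d$ and let $\ff$ be a finite family of compact convex sets in $\rr^d$. If $V_j(\cap\ff')\ge1$ for every subfamily $\ff'$ of at most $Cd$ members, then $V_j(\cap\ff)\ge (C\sqrt d)^{-j}$.
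\end{corollary}

\begin{corollary}[Parallel bodies]
Let $B$ be the Euclidean unit ball. The subfamily in Theorem \ref{theorem-main} satisfies
\[
\vol\left((\cap\ff')+rB\right)\le\vol\left(C\sqrt d\,(\cap\ff)+rB\right)\qquad\text{for all } r\ge0 .
\]
\end{corollary}

By Theorem \ref{theorem-lower}, the factor $\sqrt d$ cannot be improved for any $j$, whatever constant is allowed in the size of the subfamily. We do not reach the smallest possible size $2d$. We also make no claim of priority for the single case $j=d$. Our contribution is the full range of $j$, and the fact that the subfamily does not depend on $j$.

The proof has two parts. First, a recent sparsification theorem of Reis and Rothvoss reduces the problem to the construction of a suitable $L_1$ norm. Second, we build this norm scale by scale. At each scale we split off a subspace of low dimension that holds the long directions of the intersection. A functional form of Petty's projection inequality controls this subspace, and the Wills functional controls its orthogonal complement.

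Section \ref{section-general} contains the reduction, which applies to any monotone notion of size. In section \ref{section-conditions} we construct the two kinds of seminorms. In section \ref{section-intrinsic} we combine them, prove Theorem \ref{theorem-main} and show that it is sharp. Section \ref{section-remarks} lists open problems.

\section{General quantitative Helly theorem}\label{section-general}

A \emph{symmetric body} is a compact convex set $K$ with non-empty interior and $K=-K$. We write $h_K$ for its support function and $K|H$ for its orthogonal projection onto a linear subspace $H$.

\begin{definition}
Let $K\subset\rr^d$ be a symmetric body. A seminorm $N$ on $\rr^d$ is \emph{$K$-admissible} if there is a Borel measure $\nu$ on $\rr^d$ such that
\[
N(x)=\int|\ip{u}{x}|\,d\nu(u)\qquad\text{and}\qquad\int h_K(u)\,d\nu(u)\le1 .
\]
\end{definition}

The following properties are immediate.
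\begin{itemize}
\item A combination of $K$-admissible seminorms with non-negative coefficients of sum at most one is $K$-admissible.
\item If $N$ is $(tK)$-admissible for some $t>0$, then $tN$ is $K$-admissible.
\item A $(K|H)$-admissible seminorm on $H$, composed with the orthogonal projection onto $H$, is $K$-admissible.
\end{itemize}

We use the case $\varepsilon=1/2$ of the main result of \cite{RR}.

\begin{theoremp}[V. Reis and T. Rothvoss \cite{RR}]
For any $v_1,\ldots,v_m\in\rr^n$ there are numbers $s_1,\ldots,s_m\ge0$, at most $Cn$ of them non-zero, such that for all $x\in\rr^n$,
\[
\frac12\sum_i|\ip{v_i}{x}|\le\sum_i s_i|\ip{v_i}{x}|\le\frac32\sum_i|\ip{v_i}{x}| .
\]
\end{theoremp}

In the next proof we select a few constraints and then spend $d$ more to cancel their weighted sum. This pattern goes back to \cite{Nas,Bra1}, where the selection is made from a John decomposition.

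\begin{theorem}[Selection of constraints]\label{theorem-selection}
Let $P=\{x:\ip{b_i}{x}\le1,\ i=1,\ldots,m\}$ be a polytope in $\rr^d$, and let $N$ be a $(P-P)$-admissible seminorm. There is a set $I$ of at most $Cd$ indices such that $N(x)\le6$ whenever $\ip{b_i}{x}\le1$ for all $i\in I$.
\end{theorem}

\begin{proof}
By linear programming duality, each $u\in\rr^d$ can be written as
\begin{equation}\label{eq-lp}
u=\sum_i\alpha_i(u)b_i,\qquad\alpha_i(u)\ge0,\qquad\sum_i\alpha_i(u)=h_P(u),
\end{equation}
with at most $d$ non-zero coefficients. By triangulating the normal fan of $P$ we may take the $\alpha_i$ piecewise linear. Let $\nu$ be the measure defining $N$, and put
\[
\lambda_i=\int\left(\alpha_i(u)+\alpha_i(-u)\right)d\nu(u),\qquad M(x)=\sum_i\lambda_i|\ip{b_i}{x}| .
\]
Since $h_{P-P}(u)=h_P(u)+h_P(-u)$, we have $\sum\lambda_i\le1$. Also $\sum\lambda_ib_i=0$, and $M\ge2N$ by the triangle inequality. The identity $|t|=2t_+-t$ gives
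\[
M(x)=2\sum_i\lambda_i\ip{b_i}{x}_+\le2\qquad\text{for } x\in P .
\]

Apply the theorem of Reis and Rothvoss to the vectors $\lambda_i(b_i,1)\in\rr^{d+1}$, and let $\lambda_i'=s_i\lambda_i$. Testing with $(0,1)$ and with $(x,0)$, we obtain
\[
\sum_i\lambda_i'\le\frac32,\qquad\frac12M(x)\le\sum_i\lambda_i'|\ip{b_i}{x}|\le\frac32M(x).
\]
Hence $w=-\sum\lambda_i'b_i$ satisfies $h_P(w)\le3$.

Let $I$ consist of the indices with $\lambda_i'>0$ or $\alpha_i(w)>0$, so that $|I|\le Cd$. Suppose that $\ip{b_i}{x}\le1$ for all $i\in I$. Then $\ip{w}{x}\le3$ by \eqref{eq-lp}, and
\[
N(x)\le\frac12M(x)\le\sum_i\lambda_i'|\ip{b_i}{x}|=2\sum_i\lambda_i'\ip{b_i}{x}_++\ip{w}{x}\le6 .\qedhere
\]
\end{proof}

\section{Constructions of admissible seminorms}\label{section-conditions}

We now need an admissible norm whose unit ball has small intrinsic volumes. We first collect the standard facts that we use; a general reference is \cite{Sch}.

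Let $B^n$ be the unit ball of $\rr^n$ and $\kappa_n$ its volume. For a compact convex set $K\subset\rr^n$, the intrinsic volumes are defined by Steiner's formula
\[
\vol(K+rB^n)=\sum_{j=0}^n\kappa_{n-j}V_j(K)r^{n-j}.
\]
They do not depend on the ambient space, they are monotone under inclusion, and they do not increase under orthogonal projections (see \cite{PP}). Kubota's formula states that, for a uniformly random $j$-dimensional subspace $H$,
\begin{equation}\label{eq-kubota}
V_j(K)=c_{n,j}\,\mathbb{E}\vol_j(K|H),\qquad c_{n,j}=\binom nj\frac{\kappa_n}{\kappa_j\kappa_{n-j}}\le\left(\frac{en}{j}\right)^j .
\end{equation}
If $K$ has non-empty interior, put $a_j(K)=jV_j(K)/V_{j-1}(K)$. Chevet \cite{Che} and McMullen \cite{McM} deduced from the Alexandrov--Fenchel inequality that these ratios decrease. Thus
\begin{equation}\label{eq-ratios}
a_1(K)\ge a_2(K)\ge\cdots\ge a_n(K),\qquad j!\,V_j(K)=a_1(K)\cdots a_j(K).
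\end{equation}

The \emph{Wills functional} is
\[
W(K)=\sum_{j=0}^nV_j(K)=\int_{\rr^n}e^{-\pi\dist(y,K)^2}dy,
\]
where the second equality is due to Hadwiger \cite{Had}. The integral shows that $W(K\times L)=W(K)W(L)$ for sets in orthogonal subspaces. It also shows that $W(K)\le mW(L)$ if $K$ is covered by $m$ translates of $L$. By \eqref{eq-ratios} we have $W(K)\le e^{V_1(K)}$. Since $V_1(B^n)\le\sqrt{2\pi n}$, it follows that
\begin{equation}\label{eq-ball}
W(rB^n)\le e^{r\sqrt{2\pi n}} .
\end{equation}

\subsection{A seminorm for the long directions}

The first construction is efficient in subspaces of small dimension. It uses the affine Sobolev inequality, which is the functional form of Petty's projection inequality \cite{Pet}.

\begin{theoremp}[G. Zhang \cite{Zha}]
If $g\neq0$ is a smooth function on $\rr^i$ with compact support, then
\[
\vol\left(\{z\in\rr^i:\|\partial_zg\|_1\le1\}\right)^{1/i}\,\|g\|_{i/(i-1)}\le\frac{\kappa_i}{2\kappa_{i-1}} .
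\]
\end{theoremp}

For $i=1$ this is the elementary bound $2\|g\|_\infty\le\|g'\|_1$. The right-hand side is always at most $2/\sqrt i$.

\begin{lemma}\label{lemma-head}
Every symmetric body $K\subset\rr^m$ has a $K$-admissible norm whose unit ball $D$ satisfies
\[
V_i(D)\le\left(\frac{2m}{\sqrt i}\right)^iV_i(K)\qquad\text{for } i=1,\ldots,m .
\]
\end{lemma}

\begin{proof}
Let $S_K$ be the surface area measure of $K$ on the unit sphere, and let
\[
N(x)=\frac1{m\vol(K)}\int|\ip{u}{x}|\,dS_K(u).
\]
This norm is admissible because $\int h_K\,dS_K=m\vol(K)$. Let $f$ be the uniform probability density on $K$. By Cauchy's projection formula, $mN(x)=2|x|\vol_{m-1}(K|x^\perp)/\vol(K)$ for $x\ne0$. Integrating along the lines parallel to $x$, we get
\[
\|f(\cdot+tx)-f\|_1\le m|t|\qquad\text{for } x\in D,\ t\in\rr .
\]

Fix an $i$-dimensional subspace $H$ and let $g$ be the marginal of $f$ on $H$. Taking marginals does not increase $L_1$ distances, so $\|g(\cdot+tz)-g\|_1\le m|t|$ for all $z\in D|H$. Let $g_\eta$ be the convolution of $g$ with a smooth probability density supported in the ball of radius $\eta$ in $H$. Then $\|\partial_zg_\eta\|_1\le m$ for $z\in D|H$. By H\"older's inequality,
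\[
1=\|g_\eta\|_1\le\|g_\eta\|_{i/(i-1)}\vol_i(\supp g_\eta)^{1/i}.
\]
We apply Zhang's inequality to $g_\eta$ and let $\eta\to0$. This gives
\[
\vol_i(D|H)^{1/i}\le\frac{2m}{\sqrt i}\vol_i(K|H)^{1/i}.
\]
Raising to the power $i$ and averaging over $H$ finishes the proof, by \eqref{eq-kubota}.
\end{proof}

With $m=d$ the loss in this lemma has order $d/\sqrt i$, which is too large unless $i$ is proportional to $d$.

\subsection{A seminorm for the short directions}

The second construction bounds the distance to a subspace of small dimension. We need the following form of the theorem on regular $M$-ellipsoids.

\begin{theoremp}[G. Pisier \cite{Pis}]
There is an absolute constant $\beta>0$ such that every symmetric body $K\subset\rr^n$ has a centered ellipsoid $\ee$ with the following property. For all $s\ge1$, the body $K$ is covered by at most $e^{\beta n/s}$ translates of $s\ee$, and $\ee$ is covered by at most $e^{\beta n/s}$ translates of $sK$.
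\end{theoremp}

\begin{lemma}\label{lemma-wills}
Let $K\subset\rr^n$ be a symmetric body, let $1\le k\le n$, and suppose that $V_k(K)\le r^k$ for some $r>0$. There are a subspace $F$ with $\dim F<2k$ and a $K$-admissible seminorm $N$ such that
\[
\dist(x,F)\le Ckr\,N(x)\qquad\text{for all } x\in\rr^n .
\]
\end{lemma}

\begin{proof}
By scaling we may assume $r=1$. Put $A=2\beta+3e^{2\beta}$. Among all linear subspaces, choose $F$ to minimize
\[
\log W(K|F^\perp)+A\dim F .
\]
A minimizer exists by compactness. Let $Q=K|F^\perp$.

We first bound the dimension. Suppose that $F$ contains a subspace $H$ of dimension $2k$. Let $\ee\subset H$ be the ellipsoid given by Pisier's theorem for $K|H$; we use it with $s=1$. Write $H=H_1\oplus H_2$, where $H_1$ is spanned by the $k$ longest axes of $\ee$ and $H_2$ by the other $k$. Then
\[
\vol_k(\ee|H_1)\le e^{2\beta k}\vol_k(K|H_1)\le e^{2\beta k}V_k(K)\le e^{2\beta k}.
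\]
Since $\kappa_k\ge k^{-k/2}$, the $k$-th longest semiaxis of $\ee$ is at most $e^{2\beta}\sqrt k$. So $\ee|H_2$ lies in a ball of this radius, and \eqref{eq-ball} gives
\[
W(K|H_2)\le e^{2\beta k}\,W(\ee|H_2)<e^{Ak}.
\]
Let $F'=F\cap H_2^\perp$. We have $K|F'^\perp\subset Q\times(K|H_2)$, so $W(K|F'^\perp)<e^{Ak}W(Q)$. As $\dim F'=\dim F-k$, this contradicts the choice of $F$. Thus $\dim F<2k$.

If $F=\rr^n$ we take $N=0$. Otherwise we work in $F^\perp$. Let $\Pi$ be the nearest point map onto $Q$, and define
\[
f(y)=\frac{e^{-\pi\dist(y,Q)^2}}{W(Q)},\qquad u(y)=2\pi(y-\Pi y),\qquad N_0(x)=\int|\ip{u(y)}{x}|f(y)\,dy .
\]
Here $f$ is a log-concave probability density with $\nabla f=-uf$, so $N_0(x)=\|\partial_xf\|_1$. On each line the total variation of $f$ is twice its maximum. Hence, for a unit vector $x\in F^\perp$,
\begin{equation}\label{eq-n0}
N_0(x)=\frac{2W(Q|x^\perp)}{W(Q)}\ge2e^{-A}.
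\end{equation}
The inequality follows by comparing $F$ with $F+\rr x$.

It remains to normalize $N_0$. The derivative of $-\pi\dist(y,tQ)^2$ at $t=1$ equals $\ip{u(y)}{\Pi y}=h_Q(u(y))$. Differentiating both expressions for $W(tQ)$, we obtain
\[
\int h_Q(u(y))f(y)\,dy=\frac{\sum_iiV_i(Q)}{\sum_iV_i(Q)} .
\]
This ratio is the central intrinsic volume of \cite{LMNPT}. We have $V_k(Q)\le1$. For $k<i\le\dim Q$, \eqref{eq-ratios} therefore gives $a_i(Q)\le(k!)^{1/k}\le k$, that is, $iV_i(Q)\le kV_{i-1}(Q)$. For $i\le k$ we have $iV_i(Q)\le kV_i(Q)$. So the ratio is at most $2k$, and $N_0/(2k)$ is $Q$-admissible. Its composition with the projection onto $F^\perp$ is the required seminorm, by \eqref{eq-n0}.
\end{proof}

The radius in Lemma \ref{lemma-wills} is comparable to the geometric mean of $a_1(K),\ldots,a_k(K)$. A single very long direction can make this mean arbitrarily large. We remove the long directions first, at the price of a logarithmic factor in the dimension.

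\begin{lemma}\label{lemma-tail}
Let $K\subset\rr^d$ be a symmetric body and let $1\le l\le d$. There are a subspace $F$ with $\dim F\le6l\log(ed/l)$ and a $K$-admissible seminorm $N$ such that
\[
\dist(x,F)\le C\,a_l(K)\,N(x)\qquad\text{for all } x\in\rr^d .
\]
\end{lemma}

\begin{proof}
Let $k=\lceil l\log(ed/l)\rceil$, so that $l\le k\le2l\log(ed/l)$. If $l+k>d$, take $F=\rr^d$ and $N=0$. Assume from now on that $l+k\le d$.

Let $\ee$ be the ellipsoid given by Pisier's theorem for $K$, let $s=d/l$, and let $E$ be the span of the $l$ longest axes of $\ee$. No $l$-dimensional projection of $\ee$ has larger volume than $\ee\cap E$. The covering of $K$ and \eqref{eq-kubota} give
\[
V_l(K)\le e^{\beta l}s^l\,V_l(\ee)\le e^{\beta l}s^l(es)^l\vol_l(\ee\cap E).
\]
Among parallel sections of a symmetric body the central one is the largest. The covering of $\ee$ therefore gives $\vol_l(\ee\cap E)\le e^{\beta l}s^l\vol_l(K\cap E)$. Since $s^l\le e^k$, we conclude that
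\begin{equation}\label{eq-section}
V_l(K)\le C^k\vol_l(K\cap E).
\end{equation}

Put $L=K\cap E$. The volume of $K+tL+rB^d$ is a polynomial in $t,r\ge0$ with non-negative coefficients. By Fubini's theorem, its leading term in $t$ is
\[
t^l\vol_l(L)\vol_{d-l}\left((K+rB^d)|E^\perp\right).
\]
Comparing the coefficients of $r^{d-l-k}$, we find that $V_{l+k}(K+L)\ge\vol_l(L)V_k(K|E^\perp)$. We also have $K+L\subset2K$. Together with \eqref{eq-section} and \eqref{eq-ratios}, this yields
\[
V_k(K|E^\perp)\le2^{l+k}C^k\,\frac{V_{l+k}(K)}{V_l(K)}\le\frac{(4C)^ka_l(K)^k}{k!}\le\left(\frac{4eC\,a_l(K)}{k}\right)^k .
\]

Apply Lemma \ref{lemma-wills} to $K|E^\perp$ with $r=4eC\,a_l(K)/k$. It gives a subspace $F_0\subset E^\perp$ and a seminorm on $E^\perp$. Let $F=E\oplus F_0$, and compose the seminorm with the projection onto $E^\perp$. Since $\dim F\le3k$, this proves the lemma.
\end{proof}

\section{Helly for intrinsic volumes}\label{section-intrinsic}

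We use the two constructions at all dyadic scales. Equal weights would cost a factor $\log d$. However, the subspace at scale $l$ has dimension not much larger than $l$, and this leaves room for weights that form a geometric series.

\begin{theorem}\label{theorem-norm}
Every symmetric body $K\subset\rr^d$ has a $K$-admissible norm whose unit ball $D$ satisfies $V_j(D)\le(C\sqrt d)^jV_j(K)$ for all $j=1,\ldots,d$.
\end{theorem}

\begin{proof}
Write $a_i=a_i(K)$. Let $L$ be the smallest power of two with $L\ge d$, and let $\Lambda=\{1,2,4,\ldots,L\}$. For $l\in\Lambda$ with $l<L$, let $F_l$ and $N_l$ be given by Lemma \ref{lemma-tail}. Let $F_L=\rr^d$ and $N_L=0$. Define
\[
G_l=\sum_{i\in\Lambda,\ i\le l}F_i,\qquad m_l=\dim G_l,\qquad\theta_l=\frac1{16}\left(\frac ld\right)^{1/4}.
\]
Since $\log(ez)\le8z^{1/8}$ for $z\ge1$, summing a geometric series gives
\begin{equation}\label{eq-dim}
m_l\le Cd^{1/8}l^{7/8}\qquad\text{for all } l\in\Lambda .
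\end{equation}

Let $N_l'$ be the norm given by Lemma \ref{lemma-head} for $K|G_l$, composed with the projection onto $G_l$. If $G_l=\{0\}$, let $N_l'=0$. We set
\[
N=\sum_{l\in\Lambda}\theta_l\,(N_l+N_l'),\qquad D=\{x:N(x)\le1\}.
\]
We have $\sum2\theta_l\le\frac18\cdot 2^{1/4}/(1-2^{-1/4})<1$, so $N$ is $K$-admissible. It is a norm because $N_L'$ is.

Fix $j$, and let $l$ be the smallest element of $\Lambda$ with $l\ge j$, so that $l<2j$. Put
\[
t=\frac j{a_j},\qquad\tau=\frac t{\sqrt d}.
\]
For $i\in\Lambda$ with $l\le i<L$, let $H_i=G_{2i}\cap G_i^\perp$. The space $\rr^d$ is the orthogonal sum of $G_l$ and these subspaces. Hence
\begin{equation}\label{eq-split}
\tau^jV_j(D)\le W(\tau D)\le W(\tau D|G_l)\prod_iW(\tau D|H_i).
\end{equation}

Consider first the product. Since $H_i$ is orthogonal to $F_i$ and $\theta_iN_i\le1$ on $D$, the set $D|H_i$ lies in a ball of radius $Ca_i/\theta_i$. Moreover $a_i\le a_j$, because $i\ge j$. By \eqref{eq-ball} and \eqref{eq-dim},
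\begin{equation}\label{eq-tail}
\sum_i\log W(\tau D|H_i)\le C\tau a_j\sum_i\frac{\sqrt{m_{2i}}}{\theta_i}\le\frac{Cj}{\sqrt d}\sum_{i\in\Lambda}d^{5/16}i^{3/16}\le Cj .
\end{equation}

Next consider the first factor, and put $y=2m_l/(\theta_l\sqrt d)$. By \eqref{eq-dim}, we have $y^2\le Cl(l/d)^{1/4}\le Cj$. Since $\theta_lN_l'\le1$ on $D$, Lemma \ref{lemma-head} shows that for $1\le p\le m_l$,
\[
V_p(\tau D|G_l)\le\left(\frac y{\sqrt p}\right)^pt^p\,V_p(K|G_l)\le e^{y^2/2}\,t^p\,V_p(K).
\]
Here we used $(z/p)^p\le e^z$ with $z=y^2$. Summing over $p$, including the term $V_0=1$, we get
\begin{equation}\label{eq-head}
W(\tau D|G_l)\le e^{Cj}\,W(tK).
\end{equation}

Finally, \eqref{eq-ratios} gives $p!\,V_p(K)\le j!\,V_j(K)\,a_j^{p-j}$, both for $p\le j$ and for $p\ge j$. Therefore
\begin{equation}\label{eq-mode}
W(tK)\le j!\,V_j(K)\,a_j^{-j}\,e^{ta_j}\le e^jt^jV_j(K).
\end{equation}
Substituting \eqref{eq-tail}, \eqref{eq-head} and \eqref{eq-mode} into \eqref{eq-split}, we obtain $\tau^jV_j(D)\le e^{Cj}t^jV_j(K)$. Since $t/\tau=\sqrt d$, this is the claim.
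\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Suppose first that $Q=\cap\ff$ has an interior point, which we take as the origin. Every point on the boundary of $2Q$ is outside some member of $\ff$, and hence outside a closed halfspace containing that member. By compactness, finitely many of these halfspaces define a polytope $P$ with $Q\subset P\subset2Q$. Each of them has the form $\{x:\ip{b}{x}\le1\}$.

Let $D$ be given by Theorem \ref{theorem-norm} for $K=P-P$. By Theorem \ref{theorem-selection}, at most $Cd$ of the halfspaces have an intersection contained in $6D$. The corresponding members of $\ff$ form a subfamily $\ff'$ with $\cap\ff'\subset6D$. The Rogers--Shephard inequality \cite{RS}, applied to each projection in \eqref{eq-kubota}, gives $V_j(K)\le\binom{2j}{j}V_j(P)\le8^jV_j(Q)$. So for all $j$,
\[
V_j(\cap\ff')\le6^jV_j(D)\le(C\sqrt d)^jV_j(Q).
\]

If $Q$ has empty interior, replace each member $A$ of $\ff$ by $A+\eta B^d$. The new intersection $Q_\eta$ has interior points, and it is bounded because the recession cones are unchanged. As $\eta\to0$ it decreases to $Q$, so $V_j(Q_\eta)\to V_j(Q)$. Apply the case already proved to each enlarged family. Some subfamily $\ff'$ is selected along a sequence $\eta\to0$, and it has the desired property.
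\end{proof}

The lower bound comes from the usual example, in which the sets approximate a ball.

\begin{theorem}[Sharpness]\label{theorem-lower}
For every $d$ there is a finite family $\ff$ of convex bodies in $\rr^d$, with $B^d\subset\cap\ff\subset2B^d$, for which the following holds. If $n\ge d$ and $\ff'$ is a non-empty subfamily of at most $n$ members, then
\[
V_j(\cap\ff')\ge\left(c\sqrt{\frac d{\log(1+n/d)}}\right)^jV_j(\cap\ff)\qquad\text{for all } j=1,\ldots,d .
\]
\end{theorem}

\begin{proof}
Choose finitely many slabs $\{x:|\ip{u}{x}|\le1\}$, with $|u|=1$, whose intersection lies in $2B^d$. By a theorem of Carl and Pajor \cite{CP} and Gluskin \cite{Glu}, the intersection of at most $n$ such slabs has volume at least $(c/\sqrt{\log(1+n/d)})^d$. Let $\ff$ consist of the intersections of the slabs with a large ball centered at the origin. There are only finitely many subfamilies. Thus, if the ball is large enough, the volume bound still holds with $c/2$ in place of $c$.

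The Alexandrov--Fenchel inequality gives
\[
\left(\frac{V_j(A)}{V_j(B^d)}\right)^{1/j}\ge\left(\frac{\vol(A)}{\kappa_d}\right)^{1/d}
\]
for every convex body $A$. We apply it to $A=\cap\ff'$, and use that $\kappa_d^{1/d}\le C/\sqrt d$ and $V_j(\cap\ff)\le2^jV_j(B^d)$.
\end{proof}

\section{Remarks}\label{section-remarks}

The size of the subfamily is decided entirely in Theorem \ref{theorem-selection}. Theorem \ref{theorem-norm} does not depend on \cite{RR}, and Talagrand's earlier sparsification theorem \cite{Tal} would give Theorem \ref{theorem-main} with $O(d\log d)$ sets. Our argument gives no control of the constant in front of $d$.

\begin{problem}
Does Theorem \ref{theorem-main} hold with at most $2d$ sets? It would be enough to prove Theorem \ref{theorem-selection} with $|I|\le2d$ and any absolute constant in place of $6$.
\end{problem}

In a colorful version, the hypothesis concerns only the choices of one set from each of several families, and the conclusion concerns one whole family. Our selection of constraints does not respect colors.

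\begin{problem}
Does Corollary \ref{corollary-helly} have a colorful version with $O(d)$ color classes and the same loss $(C\sqrt d)^j$?
\end{problem}

\end{document}
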